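\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Va}{\mathsf{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Zar}{\mathsf{Z}}
\newcommand{\Lim}{\mathsf{L}}
\newcommand{\Pol}{\mathsf{P}}
\newcommand{\ISP}{\mathrm{ISP}}

\title{A Nullstellensatz for the geometric side of affine adjunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An algebra $A$ determines an adjunction between presented algebras and subsets of the spaces $A^\mu$. Caramello, Marra, and Spada identified its fixed points on the algebraic side and left the geometric side open. We prove that a congruence modular variety satisfies the commutator identity (C1) exactly when, over each of its algebras, finite or infinite, the fixed subsets are generated by limits and by partial polymorphisms of arity bounded independently of $\mu$. Points in auxiliary algebras are allowed, but are unnecessary when all congruences are radical. For finite algebras in such varieties we decide when auxiliary algebras can be dispensed with. We also settle the question for all finite groups and rings.
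\end{abstract}

\maketitle

\section{Introduction}

This paper asks how to recognise the solution sets of systems of equations over an algebra without writing down the equations. We begin with two familiar answers.

Over a field, the solution sets of polynomial equations are the closed sets of the Zariski topology. For homogeneous linear equations over a finite field $k$, a topology is not enough: the solution sets in $k^\mu$ are the closed \emph{subspaces}. A general answer should therefore combine limits with operations on points. It is informative only if one supply of operations serves for all dimensions $\mu$.

Let $A$ belong to a variety $\Va$ with free algebras $\F(\mu)$. Write $\CC(S)$ for the congruence of all equations valid on $S\subseteq A^\mu$, and $\VV(\theta)\subseteq A^\mu$ for the solution set of $\theta$. Caramello, Marra, and Spada lift this Galois connection to an adjunction. Their algebraic \emph{Nullstellensatz} \cite[Theorem 4.15]{CMS} says that $\theta=\CC\VV(\theta)$ if and only if $\theta$ is \emph{radical}, that is, $\theta=\bigcap_{a\in\VV(\theta)}\CC(\{a\})$. For the \emph{fixed subsets} $S=\VV\CC(S)$ they obtain partial results, assuming that $\VV\CC$ is a topological closure operator, and they note the lack of an informative characterisation \cite[Section 6]{CMS}.

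We treat this problem for finitary congruence modular varieties. Let $\Zar$ denote closure in the Zariski topology, $\Lim$ closure under pointwise limits, and $\Pol_\kappa$ the application of partial polymorphisms of arity less than $\kappa$. Suppose that the congruences of the algebras in $\Va$ satisfy
\begin{equation}\tag{C1}
\alpha\leq[\nu,\nu]\quad\Longrightarrow\quad\alpha=[\alpha,\nu].
\end{equation}
This is so in all congruence distributive varieties, and in all residually small modular ones. Theorem \ref{thm:null} gives, for every $A\in\Va$, a cardinal $\kappa$ such that
\[
\VV\CC(S)=A^\mu\cap\Pol_\kappa\Lim\Pol_\kappa\Zar(S)\qquad\text{for all $\mu$ and all }S\subseteq A^\mu .
\]
The intermediate points have coordinates in a fixed set of auxiliary algebras, much as Hilbert's theorem uses an algebraic closure. If all congruences are radical then $A$ alone suffices, and the fixed subsets are exactly the Zariski closed sets that are stable under $\Pol_\kappa$.

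The hypothesis is optimal. Every modular variety that violates (C1) contains an algebra for which the description fails, whatever auxiliary algebras and arity bound are chosen, and however often $\Lim$ and $\Pol_\kappa$ are iterated (Theorem \ref{thm:fail}).

In Section \ref{s:finite} we take $A$ finite and forbid auxiliary algebras. Under (C1), either finitely many partial polymorphisms and the product topology describe all fixed subsets, or no set of partial polymorphisms does. A decidable condition (T) separates the two cases. Section \ref{s:examples} classifies finite groups and rings, and shows that modularity cannot be omitted. Table \ref{tab} summarises the results. We do not treat infinitary varieties, and outside (C1) we classify individual algebras only among finite groups and rings.

\begin{table}[h]
\small
\begin{tabular}{|l|l|l|}
\hline
\textbf{Ground algebras}&\textbf{Auxiliary algebras}&\textbf{Exact condition}\\ \hline
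All members of a modular variety&Allowed&(C1)\\ \hline
One finite algebra, under (C1)&Not allowed&(T)\\ \hline
One finite group&Either&Abelian Sylow subgroups\\ \hline
One finite ring&Either&Nilpotent subrings are null\\ \hline
\end{tabular}
\medskip
\caption{When limits and operations describe the fixed subsets.}\label{tab}
\end{table}

The closest earlier work belongs to natural duality theory \cite{CD}, where $A$ is finite and fixed subsets are called term-closed. Clark and Krauss \cite{CK} showed that these are the sets stable under partial polymorphisms of \emph{unrestricted} arity. That topology and finitary operations suffice is one half of strong dualisability. This is known in congruence distributive varieties \cite[Chapter 3]{CD}, for affine algebras \cite{BGS}, and for groups with cyclic Sylow subgroups \cite{QS2}; it can fail for unary algebras \cite{HW}. Willard's rank \cite{Wi} gives a sufficient condition, and the height of \cite{PD} an ordinal-valued reformulation. Dualisability itself, which we do not assume, is studied under (C1) by Kearnes and Szendrei \cite{KS}. Our reduction to an abelian congruence of bounded index follows their strategy. Obstructions to dualisability that persist in every arity appear in \cite{DILM}.

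Abbadini and P\v{r}enosil \cite{AP} allow infinite ground algebras, working with functions of finite range in a congruence distributive setting. T\'oth and Waldhauser \cite{TW} determine when total polymorphisms suffice for finite $A$ and finite $\mu$. The question of when $\VV\CC$ is topological is studied in \cite{ABR}.

Finally, our tools come from Freese and McKenzie \cite{FM}. In particular, Lemma \ref{lem:local}(i) is known, and the central amalgam in Theorem \ref{thm:fail} is of the kind they use to build large subdirectly irreducible algebras.

\section{Hulls and commutators}

Throughout, $\Va$ is a finitary variety, $A\in\Va$, and $\K\subseteq\Va$ is a set of algebras containing $A$. Algebras are non-empty. The least and greatest congruences are $0$ and $1$, and an empty intersection of congruences is $1$. We write $\ISP(A)$ for the class of algebras that embed in powers of $A$.

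\subsection{The operators $\Zar$, $\Lim$, and $\Pol_\kappa$}

A \emph{point} of an algebra $B$ is a homomorphism from $B$ to a member of $\K$. We identify $a\in A^\mu$ with the point $\F(\mu)\to A$ that it determines, whose kernel is $\CC(\{a\})$.

\begin{definition}
Let $X$ be a set of points of $B$, let $h$ be a point of $B$, and let $\kappa\geq2$ be a cardinal.
\begin{enumerate}[(a)]
\item $h\in\Zar(X)$ if each finite subset of $B^2\setminus\ker h$ is disjoint from $\ker x$ for some $x\in X$.
\item $h\in\Lim(X)$ if, on each finite subset of $B$, $h$ agrees with some $x\in X$ having the same codomain.
\item $h\in\Pol_\kappa(X)$ if $\ker h\supseteq\bigcap_{x\in Y}\ker x$ for some $Y\subseteq X$ with $|Y|<\kappa$.
\end{enumerate}
The \emph{hull} of $X$ over $(\K,\kappa)$ is the least set of points that contains $\Zar(X)$ and is stable under $\Lim$ and $\Pol_\kappa$.
\end{definition}

Suppose $\K=\{A\}$ and $B=\F(\mu)$. Then $\Zar$ is closure in the \emph{Zariski topology}, which has the fixed subsets as a subbasis of closed sets. The operator $\Lim$ is closure in the product of discrete topologies. The operator $\Pol_\kappa$ applies, coordinatewise, the \emph{partial polymorphisms} of arity $|Y|<\kappa$, that is, the homomorphisms from subalgebras of $A^Y$ to $A$.

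\begin{definition}
The \emph{dual Nullstellensatz holds for $A$ over $(\K,\kappa)$} if, for all $\mu$ and all $S\subseteq A^\mu$, the hull of $S$ meets $A^\mu$ in $\VV\CC(S)$.
\end{definition}

All three operators preserve equations. Call $S\subseteq\hom(B,A)$ \emph{separating} if its kernels intersect to $0$. Passing to $B=\F(\mu)/\CC(S)$, we can restate the definition: \emph{the hull of every separating set $S\subseteq\hom(B,A)$ contains $\hom(B,A)$.} We use this form in all proofs.

For $Y\subseteq S$ put $\eta_Y=\bigcap_{x\in Y}\ker x$. For a filter $U$ on $S$ put $\eta_U=\bigcup_{Y\in U}\eta_Y$. Then
\begin{equation}\label{eq:Z}
h\in\Zar(S)\iff\ker h\geq\eta_U\text{ for some ultrafilter $U$ on $S$}.
\end{equation}
Indeed, both sides say that the sets $\{x\in S\mid x(b)\neq x(b')\}$, for $(b,b')\notin\ker h$, have the finite intersection property.

\begin{remark}\label{rem:finite}
If $A$ is finite and $U$ is an ultrafilter, then $\eta_U$ is the kernel of the pointwise limit of $U$. So $\Zar(S)\subseteq\Pol_2\Lim(S)$, and the hull over $(\{A\},\kappa)$ is the least topologically closed set that contains $S$ and is stable under $\Pol_\kappa$. In general, we apply $\Zar$ only at the outset in order to avoid a tautology: if $\K$ contains the finite powers of $A$, then $\Zar\Pol_\omega(S)$ always contains $\VV\CC(S)$.
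\end{remark}

\subsection{The modular commutator}

\begin{assumption}
Except in Subsection \ref{ss:nonmod}, the variety $\Va$ is congruence modular.
\end{assumption}

We use four groups of facts from \cite{FM}.

\smallskip
(F1) \cite[Chapter 4]{FM}. The commutator is symmetric, distributes over arbitrary joins, and satisfies $[\alpha,\gamma]\leq\alpha\wedge\gamma$. A homomorphism that maps $\alpha$ into $\alpha'$ and $\gamma$ into $\gamma'$ maps $[\alpha,\gamma]$ into $[\alpha',\gamma']$. If $q$ is surjective and $q\alpha$ is the congruence generated by the image of $\alpha$, then $q^{-1}[q\alpha,q\gamma]=[\alpha,\gamma]\vee\ker q$. By the modular law, therefore,
\begin{equation}\label{eq:fibre}
\gamma\wedge\ker q=0\quad\Longrightarrow\quad[\alpha,\gamma]=\gamma\wedge q^{-1}[q\alpha,q\gamma].
\end{equation}

(F2) \cite[Chapter 5]{FM}. There is a term $d$ with $d(x,x,y)=y$, and with $d(x,y,y)\mathrel{[\nu,\nu]}x$ whenever $x\mathrel\nu y$. If $\zeta\leq\nu$ and $[\zeta,\nu]=0$, then $d$ is a homomorphism on the algebra $\{(x,y,z)\mid x\mathrel\zeta y\mathrel\nu z\}$. If $\nu$ is \emph{abelian}, that is, $[\nu,\nu]=0$, then each $\nu$-class with a chosen zero is an abelian group in which $d(x,y,z)=x-y+z$.

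\smallskip
(F3) \cite[Chapter 9]{FM}. Let $\nu$ be abelian, with a transversal $O$ of zeros, and let $M=\bigoplus_{o\in O}o/\nu$. Basic operations are affine on products of $\nu$-classes. Their coefficients and the projections onto the summands generate a unital ring $R$ of endomorphisms of $M$. The map $\gamma\mapsto M(\gamma)=\bigoplus_o o/\gamma$ is a lattice isomorphism from the congruences below $\nu$ onto the $R$-submodules of $M$. A subalgebra $B_0\supseteq O$ gives a submodule $M_0=\bigoplus_o(B_0\cap o/\nu)$, and $M(\gamma)\cap M_0$ determines $\gamma$ on $B_0$.

\smallskip
(F4) \cite[Theorems 10.14 and 10.15]{FM}. If $\Va$ is \emph{residually small}, that is, its subdirectly irreducible members have bounded cardinality, then $\Va$ satisfies (C1). If all subalgebras of a finite algebra satisfy (C1), then the variety it generates has a finite such bound.

\section{The dual \textsl{Nullstellensatz}}

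In this section $\Va$ satisfies (C1). Let $\lambda$ be an infinite cardinal that bounds both $|A|$ and the size of the signature. We call a congruence \emph{irreducible} if it is completely meet irreducible. By Birkhoff's theorem, every congruence is an intersection of irreducible ones.

\begin{lemma}\label{lem:local}
Let $S\subseteq\hom(B,A)$ be separating, and let $U$ range over the ultrafilters on $S$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item Let $\delta$ be irreducible with cover $\delta^*$, and let $\nu\geq\delta$ be the largest congruence with $[\nu,\delta^*]\leq\delta$. Then $[\nu,\nu]\leq\delta$, and $\eta_U\leq\nu$ for some $U$.
\item For every congruence $\nu$ we have $[\nu,\nu]=\bigcap_U([\nu,\nu]\vee\eta_U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $[\nu/\delta,\nu/\delta]\neq0$, then (C1) gives $\delta^*/\delta=[\delta^*/\delta,\nu/\delta]=0$, which is absurd. Next take a filter $\Phi$ maximal with $\eta_\Phi\leq\delta$, and an ultrafilter $U\supseteq\Phi$. For $Y\in U$, let $\Psi$ be the possibly improper filter generated by $\Phi$ and $S\setminus Y$. Maximality gives $\delta^*\leq\delta\vee\eta_\Psi$, while $\eta_Y\wedge\eta_\Psi\leq\eta_\Phi\leq\delta$. Hence $[\eta_Y,\delta^*]\leq\delta$, and $\eta_Y\leq\nu$.

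(ii) Put $\beta=[\nu,\nu]$. For any $\gamma$, two applications of (C1) give
\[
\beta\wedge\gamma=[[\beta\wedge\gamma,\nu],\nu]\leq[[\gamma,\nu],\nu]\leq\beta\wedge\gamma .
\]
So $\gamma\mapsto\beta\wedge\gamma$ preserves joins. Three elements of a modular lattice that satisfy one distributive law generate a distributive sublattice. Thus $\gamma\mapsto\beta\vee\gamma$ preserves binary meets. Given $(b,b')\notin\beta$, the sets $Y$ with $(b,b')\in\beta\vee\eta_Y$ therefore form a proper ideal. For an ultrafilter $U$ disjoint from it, $(b,b')\notin\bigcup_{Y\in U}(\beta\vee\eta_Y)=\beta\vee\eta_U$.
\end{proof}

Call a subdirectly irreducible member of $\Va$ \emph{$A$-small} if it has an abelian congruence, possibly $0$, with at most $|A|$ classes.

\begin{lemma}
An $A$-small algebra has at most $2^\lambda$ elements.
\end{lemma}

\begin{proof}
We may assume that the abelian congruence is non-zero. In (F3), $|R|\leq\lambda$ and $M$ has a least non-zero submodule. So $M$ embeds in the cogenerator $\hom_{\ZZ}(R,\mathbb Q/\ZZ)$.
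\end{proof}

Hence a set $\K$ as in the next theorem always exists.

\begin{theorem}[Dual \textsl{Nullstellensatz}]\label{thm:null}
Suppose that every $A$-small algebra embeds in a member of $\K$, and that $\kappa>\lambda':=\lambda+\sum_{K\in\K}|K|^{|A|}$. Then, for all $\mu$ and all $S\subseteq A^\mu$,
\[
\VV\CC(S)=A^\mu\cap\Pol_\kappa\Lim\Pol_\kappa\Zar(S).
\]
\end{theorem}

\begin{proof}
Let $S\subseteq\hom(B,A)$ be separating and let $h\colon B\to A$. The kernel of $h$ is an intersection of at most $\lambda$ irreducible congruences $\delta$. It suffices to find, for each such $\delta$, a point in $\Lim\Pol_\kappa\Zar(S)$ with kernel $\delta$.

Take $\delta^*$ and $\nu$ as in Lemma \ref{lem:local}(i), and put $\beta=[\nu,\nu]$. Then $\beta\leq\delta\leq\nu$, and $\nu$ has at most $|A|$ classes. Every irreducible $\sigma\geq\beta$ has an $A$-small quotient, and so is the kernel of a point. Let $\Sigma$ consist of those $\sigma$ that also contain some $\eta_U$. Their points lie in $\Zar(S)$ by \eqref{eq:Z}. By Lemma \ref{lem:local}, both $\beta$ and $\nu$ are intersections of members of $\Sigma$.

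Let $q\colon B\to B/\delta$ be the quotient map. Suppose that $e\circ q\notin\Lim\Pol_\kappa\Zar(S)$ for every embedding $e$ of $B/\delta$ into a member of $\K$, and let the finite set $F_e\subseteq B$ witness this. There are at most $\lambda'$ embeddings. So some subalgebra $B_0$ of size at most $\lambda'$ contains every $F_e$ and meets every $\delta$-class. Choose an intersection $\eta\leq\nu$ of at most $\lambda'$ members of $\Sigma$ that agrees with $\beta$ on $B_0$.

Apply (F3) to $\nu/\beta$, with zeros taken from the image of $B_0$. Define $\gamma$ between $\beta$ and $\nu$ by
\[
M(\gamma/\beta)=M(\eta/\beta)+(M(\delta/\beta)\cap M_0).
\]
Since $M(\eta/\beta)\cap M_0=0$, this module meets $M_0$ in $M(\delta/\beta)\cap M_0$. So $\gamma\geq\eta$, and $\gamma$ agrees with $\delta$ on $B_0$. Pick a pair in $B_0^2\cap(\delta^*\setminus\delta)$, and let $\sigma\geq\gamma$ be maximal among congruences omitting it. Then $\sigma$ is irreducible. It still agrees with $\delta$ on $B_0$, because $q(B_0)=B/\delta$ and the pair lies over the least non-zero congruence of that algebra.

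A point with kernel $\sigma$ lies in $\Pol_\kappa\Zar(S)$, since $\sigma\geq\eta$. On $B_0$ it agrees with $e\circ q$ for some embedding $e$. This contradicts the choice of $F_e$.
\end{proof}

The next statement describes both sides of the adjunction at once. For $S=\VV(\theta)$ it reduces to \cite[Theorem 4.15]{CMS}.

\begin{corollary}[Two-sided \textsl{Nullstellensatz}]
Take $\K$ and $\kappa$ as above. For a congruence $\theta$ on $\F(\mu)$ and a set $S\subseteq\VV(\theta)$, the following are equivalent.
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\theta=\CC\VV(\theta)$ and $\VV(\theta)=A^\mu\cap\Pol_\kappa\Lim\Pol_\kappa\Zar(S)$.
\item $\theta=\bigcap_{a\in S}\CC(\{a\})$.
\item The natural map $\F(\mu)/\theta\to\prod_{a\in S}\F(\mu)/\CC(\{a\})$ is a subdirect embedding.
\end{enumerate}
\end{corollary}

\begin{proof}
Both (ii) and (iii) say that $\theta=\CC(S)$. This means that $\theta=\CC\VV(\theta)$ and $\VV(\theta)=\VV\CC(S)$. Now apply Theorem \ref{thm:null}.
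\end{proof}

\begin{corollary}\label{cor:radical}
In any modular variety, suppose that all congruences on all free algebras are radical with respect to $A$. Then $S\subseteq A^\mu$ is fixed if and only if it is Zariski closed and stable under the partial polymorphisms of arity at most $2^\lambda$.
\end{corollary}

\begin{proof}
The hypothesis gives $\Va=\ISP(A)$, so every subdirectly irreducible algebra embeds in $A$. Thus (C1) holds by (F4), and Theorem \ref{thm:null} applies with $\K=\{A\}$ and $\kappa=(2^\lambda)^+$. Finally, $\Lim(X)\subseteq\Zar(X)$ for every $X$.
\end{proof}

\section{Necessity of the commutator identity}\label{s:fail}

We no longer assume (C1). Fix $(\K,\kappa)$, and an uncountable regular cardinal $\tau\geq\kappa$ that exceeds $|K|$ for all $K\in\K$. Let $I$ be a $\tau$-saturated dense linear order without endpoints. Thus some element lies strictly between any two subsets $Y<Y'$ of size less than $\tau$. \emph{Intervals} are sets $(r,r')$ with $r<r'$.

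Every interval contains $\tau$ pairwise disjoint intervals. The intersection of a descending chain of fewer than $\tau$ intervals contains an interval. Hence a union of fewer than $\tau$ nowhere dense sets is nowhere dense.

A \emph{step function} on $I$ is a function $f$ that is constant on each of the pieces $(-\infty,t_1],(t_1,t_2],\dots,(t_n,\infty)$, for some $t_1<\dots<t_n$. We write $f^+(t)$ for its value just to the right of $t$, and $f(\pm\infty)$ for its outer values.

\subsection{An invariant of the hull}

\begin{lemma}\label{lem:thin}
Let $S\subseteq\hom(B,A)$. Suppose given pairs $w_t\in B^2$ for $t\in I$, and congruences $\alpha_J,\gamma_J$ for intervals $J$, such that:
\begin{enumerate}[\textup{(}a\textup{)}]
\item each $\alpha_J$ is finitely generated, and $\alpha_{J'}\wedge\gamma_J=0$ when $J\cap J'=\emptyset$;
\item if a congruence contains $[\alpha_J,\gamma_J]$ and one $w_t$ with $t\in J$, then it contains every $w_t$ with $t\in J$;
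\item the kernel of each member of $S$ omits at most one $w_t$.
\end{enumerate}
Then, for every $k$ in the hull of $S$, the set $\{t\mid w_t\notin\ker k\}$ is nowhere dense.
\end{lemma}

\begin{proof}
Call such a point $k$ \emph{thin}. Condition (c) passes to $\Zar(S)$, whose members are therefore thin. Thinness is preserved by $\Pol_\kappa$, by the remark on unions.

Let $k$ be a pointwise limit of thin points. Among $\tau$ disjoint subintervals of any given interval there are two, $J$ and $J'$, such that $k$ maps the chosen finite generating sets of $\alpha_J$ and $\alpha_{J'}$ onto the same set of pairs. Let $t\in J$. Take a thin $k'$ that agrees with $k$ on these generators and on $w_t$. Then $\alpha_J\leq\alpha_{J'}\vee\ker k'$, so
\[
[\alpha_J,\gamma_J]\leq[\alpha_{J'},\gamma_J]\vee\ker k'=\ker k'.
\]
As $k'$ is thin, its kernel contains some $w_{t'}$ with $t'\in J$. By (b) it contains $w_t$, and hence so does $\ker k$. This holds for all $t\in J$, so $k$ is thin.
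\end{proof}

\subsection{Jumps of step functions}

\begin{theorem}\label{thm:fail}
If $\Va$ violates \textup{(C1)}, there is $E\in\Va$ such that the dual Nullstellensatz fails for every $A$ containing $E$, over every $(\K,\kappa)$. If \textup{(C1)} fails in a finite algebra, then $E$ can be taken finite.
\end{theorem}

\begin{proof}
Take a failure of (C1) and factor by $[\alpha,\nu]$. We obtain an algebra $C$, elements $c\neq c'$ generating a congruence $\zeta$, and a congruence $\nu$, with $\zeta\leq[\nu,\nu]$ and $[\zeta,\nu]=0$. By (F1) we may shrink $\nu$ to a finitely generated congruence.

If $u\mathrel\zeta u'\mathrel\zeta u''$ and $u\mathrel\nu v\mathrel\nu w$, then
\begin{align}
d(u'',u',d(u',u,v))&=d(u'',u,v),\label{eq:vert}\\
d(d(u',u,v),v,w)&=d(u',u,w).\label{eq:hor}
\end{align}
Both follow because the homomorphism $d$ of (F2) preserves the term $d$. For \eqref{eq:vert} use the triples $(u'',u,u)$, $(u',u,u)$, $(u',u,v)$. For \eqref{eq:hor} use $(u',u,v)$, $(u,u,v)$, $(u,u,w)$.

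Regard $\nu$ as a subalgebra of $C^2$, and define on it
\[
(u,v)\mathrel\Delta(u',v')\iff u\mathrel\zeta u'\text{ and }v'=d(u',u,v).
\]
This relation is reflexive, and compatible by (F2). It is transitive by \eqref{eq:vert}, and symmetric by the case $u''=u$. Let $E$ be the quotient of $\nu$ by $\Delta$, and write $\langle u,v\rangle$ for the class of $(u,v)$. By \eqref{eq:hor}, the classes $\langle u,v\rangle$ and $\langle v,w\rangle$ together determine $\langle u,w\rangle$.

Given $A\supseteq E$ and $(\K,\kappa)$, let $B$ be the algebra of step functions $I\to C$ whose values are pairwise $\nu$-related. Define homomorphisms $B\to E$ by
\[
x_t(f)=\langle f(t),f^+(t)\rangle,\qquad h(f)=\langle f(-\infty),f(+\infty)\rangle,
\]
and put $S=\{x_t\mid t\in I\}$. Going through a common list of breakpoints of two functions, we find $\bigcap_t\ker x_t\leq\ker h$. So $h\in\VV\CC(S)$ for any presentation of $B$.

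Let $g_t$ equal $c$ on $(-\infty,t]$ and $c'$ elsewhere, and let $w_t=(\underline c,g_t)$, where $\underline c$ is the constant function. Since $\langle c,c\rangle=\langle c',c'\rangle\neq\langle c,c'\rangle$, condition (c) of Lemma \ref{lem:thin} holds, whereas $\ker h$ contains no $w_t$. It remains to check (a) and (b); the lemma then excludes $h$ from the hull.

For $J=(r,r')$, let $\gamma_J$ be agreement outside $(r,r']$. For each of the finitely many generators $(u,v)$ of $\nu$, pair $\underline u$ with the function equal to $v$ on $(r,r']$ and to $u$ elsewhere. These pairs generate a congruence $\alpha_J\leq\gamma_J$, and (a) follows.

Let $t<t'$ lie in $J$. Work in the subalgebra of functions with breakpoints among $r,t,t',r'$. Let $q$ be evaluation at $t'$, let $\gamma$ be agreement outside $(t,t']$, and let $\alpha$ be the restriction of $\alpha_J$. Then $\gamma\wedge\ker q=0$ and $q\alpha=q\gamma=\nu$. By \eqref{eq:fibre}, $(g_t,g_{t'})\in[\alpha,\gamma]\subseteq[\alpha_J,\gamma_J]$. This gives (b).
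\end{proof}

Theorems \ref{thm:null} and \ref{thm:fail} together give our main result.

\begin{theorem}\label{thm:main}
For a congruence modular variety $\Va$, the following are equivalent.
\begin{enumerate}[\textup{(}i\textup{)}]
\item $\Va$ satisfies \textup{(C1)}.
\item For each $A\in\Va$, the dual Nullstellensatz holds over some $(\K,\kappa)$.
\item For each $A\in\Va$ there is $(\K,\kappa)$ such that $\VV\CC(S)=A^\mu\cap\Pol_\kappa\Lim\Pol_\kappa\Zar(S)$ for all $\mu$ and all $S\subseteq A^\mu$.\qed
\end{enumerate}
\end{theorem}

\begin{remark}
For commutative algebras over a field $k$, the choice $C=k[x]/(x^3)$, $\nu=(x)$, $\zeta=(x^2)$ gives $E=k[x,y]/(xy,x^2+y^2)$. On the other hand, over $A=k$ we have $\VV\CC=\Zar$. So individual algebras can satisfy the dual \emph{Nullstellensatz} in the absence of (C1).
\end{remark}

\section{Finite ground algebras}\label{s:finite}

In this section $A$ is finite and $\K=\{A\}$, so Remark \ref{rem:finite} applies.

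\subsection{Tangent algebras}

Let $E\in\ISP(A)$ be finite, and let $r\colon E\to D$ be a retraction onto a subalgebra, with kernel $\varepsilon$. We call $T=E/[\varepsilon,\varepsilon]$ a \emph{tangent algebra} over $D$. Let $\rho$ be the intersection of the kernels of all homomorphisms $T\to A$. Since $D\in\ISP(A)$, the map $r$ factors through $T/\rho$. By (F2), the fibres of $T$ and of $T/\rho$ over $c\in D$ are abelian groups with zero $c$. Addition and subtraction are homomorphisms on the fibre products over $D$.

\begin{definition}
The algebra $A$ \emph{satisfies} (T) if the following holds for every tangent algebra $T\to D$ and every subalgebra $Q\leq T$ that maps onto $D$. If all homomorphisms $T\to A$ are constant on the fibres of $Q\to D$, then so are all homomorphisms $Q\to A$.
\end{definition}

This is automatic when all tangent algebras belong to $\ISP(A)$.

\begin{lemma}\label{lem:suff}
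There is an integer $N$, computable from $|A|$, with the following property. If $\Va$ satisfies \textup{(C1)}, and \textup{(T)} holds whenever $|E|\leq N$, then the dual Nullstellensatz holds over $(\{A\},N)$.
\end{lemma}

\begin{proof}
Below, \emph{bounded} means bounded by a computable function of $|A|$, and $N>3$ exceeds all the bounds that occur. Let $X\subseteq\hom(B,A)$ be separating, closed, and stable under $\Pol_N$. Given $h\colon B\to A$, we show that $h\in X$. We may assume that $h$ is not constant.

\emph{Step 1: an abelian congruence of bounded index.} For an ultrafilter $U$ on $X$, $\eta_U$ is the kernel of a member of $X$. Write $\ker h$ as a meet of at most $|A|^2$ irreducible congruences and apply Lemma \ref{lem:local}(i) to each. We obtain a bounded tuple $\pi$ of members of $X$, with image $D_0$ and kernel $\nu$, such that $\beta:=[\nu,\nu]\leq\ker h$.

For $x\in X$, let $C_x\leq D_0\times A$ be the image of $(\pi,x)$. Boundedly many algebras $C$ occur; for each, fix $x_C\in X$ with $C_{x_C}=C$. Let $\nu_C$ be the kernel of $C\to D_0$, put $\bar C=C/[\nu_C,\nu_C]$, and let $\bar x\colon B\to\bar C_x$ be induced by $(\pi,x)$. By (F1), $\ker\bar x=\beta\vee(\nu\wedge\ker x)$. So Lemma \ref{lem:local}(ii) gives
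\begin{equation}\label{eq:sep}
\textstyle\bigcap_{x\in X}\ker\bar x=\beta .
\end{equation}
The homomorphisms $B\to\bar C$ that lift $\pi$ all factor through $B/\beta$. By (F2) they form a compact abelian group under pointwise application of $d$, with zero $\bar x_C$. Let $H_C$ be the closed subgroup generated by $\{\bar x\mid C_x=C\}$.

\emph{Step 2: characters.} We find boundedly many $k_i\in H_{C_i}$, $1\leq i\leq m$, with
\begin{equation}\label{eq:k}
\textstyle\nu\wedge\bigcap_i\ker k_i\leq\ker h .
\end{equation}
It suffices to treat one class $G$ of $\nu/\beta$ at a time. Choose a zero $o\in G$, and let $G_C$ be the fibre of $\bar C$ over $\pi(o)$, with zero $\bar x_C(o)$. Each $k\in H_C$ induces a group homomorphism $k^\flat\colon G\to G_C$, $u\mapsto k(u)-k(o)$. The map $k\mapsto k^\flat-\bar x_C^\flat$ is continuous and additive. Hence
\[
\Gamma_C=\{k^\flat+n\bar x_C^\flat\mid k\in H_C,\ n\in\ZZ\}
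\]
is a compact group. The finite sum of the groups $\chi\circ\Gamma_C$, over all $C$ and all characters $\chi$ of $G_C$, is a compact group of characters of the discrete group $G$. It separates points by \eqref{eq:sep}. By Pontryagin duality it contains every character. Thus every character vanishes on an intersection of boundedly many $\ker k^\flat$. Now $\ker h$ partitions $G$ into the cosets of a subgroup of index at most $|A|$, which is the common kernel of at most $|A|$ characters. This proves \eqref{eq:k}. Write $\mathbf k=(k_1,\dots,k_m)$.

\emph{Step 3: tangent algebras.} Call a surjection $p\colon B\to D$ \emph{good} if its kernel is an intersection of boundedly many kernels from $X$, and $\pi$ and all $x_C$ factor through it. For such $p$ put
\[
E(D)=D\times_{D_0}C_1\times_{D_0}\dots\times_{D_0}C_m,\qquad
T(D)=D\times_{D_0}\bar C_1\times_{D_0}\dots\times_{D_0}\bar C_m .
\]
Then $E(D)\in\ISP(A)$, and the maps $(\pi,x_{C_i})$ induce a section of $E(D)\to D$. The kernel $\varepsilon$ of this projection is the join of the congruences $\varepsilon_i$ of agreement outside the factor $C_i$. These meet pairwise in $0$, and \eqref{eq:fibre} computes each $[\varepsilon_i,\varepsilon_i]$. It follows that $[\varepsilon,\varepsilon]$ is the kernel of $E(D)\to T(D)$. So $T(D)$ is a tangent algebra.

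We claim that $u\circ(p,\mathbf k)\in X$ for every $u\colon T(D)\to A$. Consider the set of tuples $\mathbf l\in\prod_iH_{C_i}$ with $u\circ(p,\mathbf l)\in X$. It is topologically closed. By stability under $\Pol_N$, it contains every tuple of the form $(\bar x_1,\dots,\bar x_m)$. It is closed under $d$, because $u$ preserves $d$ and $N>3$. So it is the whole product, as claimed.

\emph{Step 4: stabilisation.} Let $p_1=(\pi,(x_C)_C)$, with image $D_1$. Given a good $p_n\colon B\to D_n$, let $\rho_n$ be the congruence $\rho$ of $T(D_n)$. Let $p_{n+1}$ be $(p_n,\mathbf k)$ followed by the quotient map modulo $\rho_n$, and let $D_{n+1}$ be its image. Then $p_n$ factors through $p_{n+1}$, and $p_{n+1}$ is good by the claim. We need only boundedly many iterations, as follows.

Let $R_n$ be the set of pairs $(s,s')$ in $\prod_i\bar C_i$ such that $(c,s)\mathrel{\rho_n}(c,s')$ for some $c$. For such a pair, the same holds for every $c'\in D_n$ over the same element of $D_0$, because
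\[
(c',s)=d\big((c,s),(c,s'),(c',s')\big)\mathrel{\rho_n}d\big((c,s'),(c,s'),(c',s')\big)=(c',s').
\]
The homomorphism $T(D_{n+1})\to T(D_n)$ gives $R_{n+1}\subseteq R_n$. So $R_{n+1}=R_n$ for some bounded $n$.

Let $Q\leq T(D_{n+1})$ be the image of $(p_{n+1},\mathbf k)$. If $p_{n+1}(b)=p_{n+1}(b')$, then $(\mathbf k(b),\mathbf k(b'))\in R_n=R_{n+1}$. Hence each fibre of $Q\to D_{n+1}$ lies in one $\rho_{n+1}$-class. By \eqref{eq:k}, $h$ factors through $Q$. By (T), it factors through $p_{n+1}$. So $h\in\Pol_N(X)=X$.
\end{proof}

\begin{lemma}\label{lem:nec}
If \textup{(T)} fails, then the dual Nullstellensatz fails over $(\{A\},\kappa)$ for every $\kappa$.
\end{lemma}

\begin{proof}
Let $E,r,D,T,Q$ and $g\colon Q\to A$ witness the failure. The image of $Q$ in $T/\rho$ maps bijectively onto $D$; let $s\colon D\to T/\rho$ be the inverse. Assume $\kappa$ infinite, and take a set $I$ with $|I|>2^\kappa$. Let $G\leq E^I$ consist of those $f$ for which $r\circ f$ has a constant value $\pi(f)$, and $f(i)=\pi(f)$ for all but finitely many $i$. Summing the images of the $f(i)$ in $T$ gives a homomorphism $\sigma\colon G\to T$.

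Put $B=\sigma^{-1}(Q)$, and let $X$ consist of the restrictions to $B$ of the homomorphisms $G\to A$. This set is compact and separating. We show that it is stable under $\Pol_\kappa$ and omits $g\circ\sigma$.

Let $k\colon G\to A^Y$ with $|Y|<\kappa$. Define $\iota_i\colon E\to G$ by letting $\iota_i(e)$ equal $e$ at $i$ and $r(e)$ elsewhere. The maps $k\circ\iota_i$ have a common value $\ell$ on some infinite $I_0\subseteq I$. Let $\gamma_i$ be agreement outside $i$, and let $\alpha_i\leq\gamma_i$ be generated by $\iota_i(\varepsilon)$. For distinct $i,j\in I_0$ we have $\alpha_i\leq\alpha_j\vee\ker k$ and $\alpha_j\wedge\gamma_i=0$. Hence $[\alpha_i,\gamma_i]\leq\ker k$. By \eqref{eq:fibre}, $k(f)$ is unchanged when $f(i)$ varies in its $[\varepsilon,\varepsilon]$-class. In particular $\ell$ factors through $T$, and so through $T/\rho$.

Take $e,e'\in E$ representing two elements of one fibre of $Q$ that $g$ separates. For $i\in I_0$, the elements $\iota_i(e),\iota_i(e')$ of $B$ are identified by $k$ but not by $g\circ\sigma$. The case $|Y|=1$ gives $g\circ\sigma\notin X$.

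Now let $\pi(f)=r(e)=c$. Choose $i\in I_0$ with $f(i)=c$, and let $f^{i,e}$ be $f$ with its $i$th value replaced by $e$. This function differs from $d(\iota_ie,\iota_ic,f)$ only at $i$, where the latter has value $d(e,c,c)$. Therefore
\[
k(f^{i,e})=d(\ell(e),\ell(c),k(f)).
\]
The right side depends only on $f$ and on the image of $e$ in $T/\rho$. It defines a map $m\colon G\times_D T/\rho\to A^Y$. The left side shows that $m$ is a homomorphism, since one $i$ serves for any finitely many $f$. So
\[
k'(f)=m\big(f,\ s(\pi(f))-\sigma(f)/\rho\big)
\]
defines a homomorphism on $G$, and it agrees with $k$ on $B$. Moreover $k'(G)\subseteq k(B)$: if $t\in Q$ lies over $\pi(f)$ and $e$ represents $t-\sigma(f)$, then $f^{i,e}\in B$ and $k'(f)=k(f^{i,e})$. Hence, for every homomorphism $u\colon k(B)\to A$, the map $u\circ k'$ extends $u\circ k|_B$ to $G$. Thus $X$ is stable under $\Pol_\kappa$.
\end{proof}

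\subsection{The finite \textsl{Nullstellensatz}}

\begin{theorem}\label{thm:finite}
For a finite algebra $A$ in a modular variety satisfying \textup{(C1)}, the following are equivalent.
\begin{enumerate}[\textup{(}i\textup{)}]
\item There is a finite set of finitary partial polymorphisms such that, for all $\mu$, the fixed subsets of $A^\mu$ are the topologically closed subsets stable under them.
\item The dual Nullstellensatz holds over $(\{A\},\kappa)$ for some cardinal $\kappa$.
\item $A$ satisfies \textup{(T)}.
\end{enumerate}
For finite signatures, these conditions are decidable from the operation tables of $A$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii) by Lemma \ref{lem:nec}. There are only finitely many partial polymorphisms of arity less than $N$, so (iii) implies (i) by Lemma \ref{lem:suff}. The same cycle shows that (T) need only be tested for $|E|\leq N$. This is a finite computation.
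\end{proof}

\begin{corollary}
Let $\Va$ be generated by a finite algebra, and suppose that each of its members has a one-element subalgebra. Then $\Va$ is residually small if and only if each finite member embeds in a finite member with property \textup{(i)} of Theorem \ref{thm:finite}.
\end{corollary}

\begin{proof}
If $\Va$ is residually small, then by (F4) it has finitely many subdirectly irreducible members up to isomorphism, all finite. Their product with a given finite algebra is an extension $A$ of it with $\ISP(A)=\Va$. So (T) holds. Otherwise (C1) fails in a finite member, and Theorem \ref{thm:fail} applies.
\end{proof}

\section{Groups, rings, and two counterexamples}\label{s:examples}

\subsection{Groups and rings}

Rings are associative, with no unit in the signature. A ring is \emph{null} if all its products are zero.

\begin{lemma}\label{lem:nilp}
If a group $A$ has a non-abelian nilpotent subgroup, or a ring $A$ has a non-null nilpotent subring, then the dual Nullstellensatz fails for $A$ over every $(\K,\kappa)$.
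\end{lemma}

\begin{proof}
For a group, put $n=2$ and take a subgroup $H=\langle a_1,a_2\rangle$ in which $z=[a_1,a_2]$ is central and non-trivial. We write it additively. For a ring, take a subring $H$ and $n\geq2$ with $H^{n+1}=0$ and $z=a_1\cdots a_n\neq0$, where $a_j\in H$.

Take $I$ as in Section \ref{s:fail}, and put $\Omega=I\times\{0,1\}\times\{0,1\}^n$. For step functions $u,v\colon I\to\ZZ$ vanishing at $\pm\infty$, put $\partial u=u^+-u$ and define elements of $H^\Omega$ by
\begin{align*}
x_u(t,0,\xi)&=\xi_1\,\partial u(t)\,a_1,& x_u(t,1,\xi)&=\xi_1\,u(t)\,a_1,\\
y_v(t,0,\xi)&=\xi_2\,v^+(t)\,a_2,& y_v(t,1,\xi)&=\xi_2\,\partial v(t)\,a_2,
\end{align*}
and $c_j(t,i,\xi)=\xi_ja_j$ for $3\leq j\leq n$. They generate a subalgebra $B_0$. Let $z_t$ equal $z$ at $(t,1,(1,\dots,1))$ and $0$ elsewhere, and let $W$ be the group generated by the $z_t$.

We claim that the values of any $f\in B_0\cap W$ sum to zero. We use the telescoping identity
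\begin{equation}\label{eq:parts}
\textstyle\sum_t\big(\partial u(t)\,v^+(t)+u(t)\,\partial v(t)\big)=\sum_t\partial(uv)(t)=0 .
\end{equation}
In a group, $f=x_u+y_v+w$, where $w$ is a sum of commutators $[x_{u'},y_{v'}]$. Evaluation at $\xi=(1,0)$ and $\xi=(0,1)$ gives $x_u=y_v=0$, and \eqref{eq:parts} applies to each commutator. In a ring, consider $\sum_{t,i}\big(\sum_\xi(-1)^{n-|\xi|}f(t,i,\xi)\big)$, which on $W$ is the sum of the values. For a monomial that omits one of the $n$ kinds of generators, every inner sum vanishes. Any other non-zero monomial contains each kind exactly once, and its total vanishes by \eqref{eq:parts}. This proves the claim.

As $W$ is central, respectively annihilates $H^\Omega$, the set $B=B_0+W$ is a subalgebra. By the claim, there is a homomorphism $h\colon B\to H$ that kills $B_0$ and sends every $z_t$ to $z$. Let $S$ be the set of projections, and let $w_t=(0,z_t)$. For $J=(r,r')$, let $\gamma_J$ be agreement at all coordinates with $t\notin J$. Let $\alpha_J$ be generated by $(0,x_u)$, where $u$ is the indicator of $(r,r']$. Conditions (a) and (c) of Lemma \ref{lem:thin} hold. If $t<t'$ lie in $J$ and $v$ is the indicator of $(t,t']$, then $(0,y_v)\in\gamma_J$, and $z_t-z_{t'}$ equals $[x_u,y_v]$, respectively $x_uy_vc_3\cdots c_n$. This gives (b). So $h$ is not in the hull of $S$.
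\end{proof}

\begin{theorem}
For a finite group or ring $A$, the following are equivalent.
\begin{enumerate}[\textup{(}i\textup{)}]
\item $A$ has property \textup{(i)} of Theorem \ref{thm:finite}.
\item The dual Nullstellensatz holds for $A$ over some $(\K,\kappa)$.
\item All Sylow subgroups of $A$ are abelian; respectively, all nilpotent subrings of $A$ are null.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:nilp}, only (iii)$\Rightarrow$(i) remains. Condition (iii) passes to every finite $E\in\ISP(A)$. Let $N$ be a normal subgroup or an ideal of $E$. By (F4) and Theorem \ref{thm:finite}, it suffices to verify (C1) in $E$ and to embed $E/[N,N]$ in $E$.

For groups we use two results. If $P$ is an abelian Sylow subgroup of a finite group $H$, then $P=(P\cap H')\times(P\cap Z(N_H(P)))$ \cite[Theorem 7.4.4]{Go}. By \v{S}emetkov's theorem (see \cite{Sa}), a normal subgroup $M$ of $E$ has a complement if, for each prime $p$, a Sylow $p$-subgroup of $M$ is abelian and has a complement in a Sylow $p$-subgroup of $E$.

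The first result gives $Z(H)\cap H'=1$ whenever all Sylow subgroups of $H$ are abelian. For a normal subgroup $M\leq N'$ of $E$, taking $H=N/[M,N]$ yields $M=[M,N]$. This is (C1). Next let $P$ be a Sylow $p$-subgroup of $E$, and let $H=NP$. The group $H/N'$ has a normal $p$-complement with abelian quotient. So $P\cap N'=P\cap H'$, which is a direct factor of $P$. Hence $N'$ has a complement in $E$.

For rings, the Jacobson radical $J$ of $E$ has $J^2=0$. Let $e\in N$ be an idempotent lifting the identity of $(N+J)/J$. Then $N\subseteq eEe+J$, and so $N^2=eE+Ee$. The subring $\{x\mid ex=xe=0\}$ is an additive complement of this ideal, so it is isomorphic to $E/N^2$. Each $x\in N^2$ equals $ex+xe-exe$. Thus every ideal $M\subseteq N^2$ equals $NM+MN$, which is (C1).
\end{proof}

For groups, this is also the known dividing line for dualisability \cite{QS1,KS}.

\subsection{Auxiliary algebras can be necessary}

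Expand the group $A=\ZZ_4\times\ZZ_2$ by the operations
\[
(a,b)\cdot(a',b')=(0,bb'),\qquad f(a,b)=(0,\,a\bmod2).
\]
Put $N=0\times\ZZ_2$. Then $A/N$ is abelian and $[N,N]=N$. So every subalgebra either is abelian or contains $N$, and all commutators lie below $N$. It follows that all subalgebras satisfy (C1), and by (F4) so does the variety generated by $A$.

The zero retraction of $A$ gives the tangent algebra $T=A/N$, which is $\ZZ_4$ with both new operations zero. The image of a homomorphism $T\to A$ lies in $2\ZZ_4\times0$, so the homomorphism kills $Q=2\ZZ_4$. But $Q$ embeds in $A$. Thus (T) fails, and $\K$ cannot always be replaced by $\{A\}$ in Theorem \ref{thm:null}.

\subsection{Modularity cannot be omitted}\label{ss:nonmod}

Let $A=\{0,1,2\}$ have the constant $0$ and the operations
\[
x\wedge y=\begin{cases}x&\text{if }x=y,\\0&\text{otherwise,}\end{cases}\qquad
t(u,x,y,v)=\begin{cases}v&\text{if $u=1$ and $x=y$,}\\0&\text{otherwise.}\end{cases}
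\]
Let $\Va$ be the variety it generates. Because of the semilattice operation, the term-condition commutator is the meet, so (C1) holds. We show that all congruences are radical, and yet the dual \emph{Nullstellensatz} fails over every $(\K,\kappa)$.

Let $\theta$ be a congruence on $B\leq A^n$, with $n$ finite, and let $g/\theta\not\leq f/\theta$. Choose $m\leq g$ minimal with $m/\theta\not\leq f/\theta$, and let $Y\neq\emptyset$ be its support. No smaller element is $\theta$-related to $m$, so $\{b\mid b\geq m\}$ is a union of $\theta$-classes. If no $u\in B$ equals $1$ throughout $Y$, then sending this set to $2$ and the rest to $0$ gives a homomorphism $B/\theta\to A$ that separates $f$ and $g$. If there is such a $u$, then $b\mathrel\theta b'$ implies $t(u,b,b',m)\mathrel\theta m$. So $t(u,b,b',m)=m$, and $b$ and $b'$ agree on $Y$. The projections at elements of $Y$ then factor through $B/\theta$, and one of them separates $f$ and $g$. Thus the quasivariety $\ISP(A)$ contains all finite members of the locally finite variety $\Va$, and $\Va=\ISP(A)$.

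Next, a homomorphism $k\colon A^I\to A$ is either zero or the limit along an ultrafilter. Indeed, $t(\underline1,0,0,f)=f$ shows that $k=0$ unless $k(\underline1)=1$. In the latter case $k$ restricts to a Boolean homomorphism $\{0,1\}^I\to\{0,1\}$, given by an ultrafilter $U$. Applying $k$ to $t(\underline1,f,g,\underline1)$ shows that $k(f)=k(g)$ exactly when $f=g$ on a member of $U$. As $k$ fixes the constants $0$ and $1$, it is the limit along $U$.

Given $(\K,\kappa)$, let $\tau\geq\kappa$ be infinite, regular, and larger than every $|K|$, and let $|I|=\tau$. Let $B\leq A^I$ consist of $\underline2$ and all functions that vanish somewhere. Let $X$ be the compact separating set of restrictions to $B$ of homomorphisms $A^I\to A$. Any fewer than $\tau$ members of $X$ factor through one surjection $B\to A^{I\setminus\{i\}}$. So $X$ is stable under partial polymorphisms of arity less than $\tau$. As each $K\in\K$ embeds in a power of $A$ with fewer than $\tau$ factors, the points $k$ with $u\circ k\in X$ for all $u\colon K\to A$ form a set stable under $\Lim$ and $\Pol_\kappa$. By Remark \ref{rem:finite}, this set contains the hull of $X$. But the map sending $\underline2$ to $2$ and everything else to $0$ is a homomorphism $B\to A$. It is neither zero nor surjective, so it is not in $X$, and therefore not in the hull.

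\end{document}
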